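\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}

\title[Scarring for Kato-class potentials]{Scarring and loss of observability for Kato-class potentials on the torus}
\author{Claude}
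\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger observability, singular potentials, Kato class, semiclassical measures}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators with singular potentials on the square torus. For $L^2$ potentials, Bourgain, Burq and Zworski proved observability from every nonempty open set and uniform $L^4$ bounds for eigenfunctions. Our main result is that both statements fail in the Kato class. There is an arbitrarily small nonnegative potential, lying in $L(\log L)^A$ for every $A$, for which every closed geodesic carries all the limiting mass of a sequence of eigenfunctions. We also prove that this behaviour is generic, and that geometric control then becomes the essentially sharp condition for observing eigenfunctions. The proof tunes many weak scatterers to resonate with a Laplace eigenvalue of large multiplicity.
\end{abstract}
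\maketitle

\section{Introduction}

\subsection{Introduction}
This paper concerns the Schr\"odinger equation with a singular potential. Let $\T^2=\Rb^2/2\pi\Z^2$, with its Lebesgue measure $dx$ normalized to have mass one. For a real function $V$ on $\T^2$ put $H_V=-\Delta+V$. The equation
\begin{equation}\label{schr}
i\partial_t u=H_Vu,\qquad u|_{t=0}=u_0\in L^2(\T^2),
\end{equation}
is \emph{observable} from an open set $\omega$ in time $T>0$ if there is $C>0$ such that
\begin{equation}\label{obs}
\|u_0\|_{L^2}^2\le C\int_0^T\|e^{-itH_V}u_0\|_{L^2(\omega)}^2\,dt\qquad\text{for all }u_0\in L^2.
\end{equation}
By duality, this is equivalent to exact controllability of \eqref{schr} from $\omega$.

On the torus, \eqref{obs} does not require $\omega$ to meet every geodesic. When $V=0$ it holds for every nonempty $\omega$ and every $T$. In addition, normalized eigenfunctions are bounded in $L^4$ \cite{Zyg74}, so the weak limits of their densities $|u|^2dx$ are absolutely continuous. These properties have proved stable under increasingly rough perturbations: Bourgain, Burq and Zworski \cite{BBZ13} showed that all of them hold for every $V\in L^2(\T^2)$.

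The operator $H_V$ itself is well behaved for much more singular potentials. The standard class \cite{AS82,Sim82} is the \emph{Kato class} $\Kc$ of real functions with
\begin{equation}\label{kato}
\lim_{r\to0}\ \sup_{x}\int_{|x-y|<r}|V(y)|\log\frac1{|x-y|}\,dy=0.
\end{equation}
It contains $L\log L$, and it is a Banach space under the norm
\[
\|V\|_{\Kc}=\sup_x\int_{\T^2}|V(y)|\Big(1+\log_+\frac1{|x-y|}\Big)dy.
\]
For $V\in\Kc$ the heat kernel has Gaussian bounds and eigenfunctions are continuous. The universal $L^q$ bounds for eigenfunctions on compact surfaces also remain true \cite{BSS21}. This leads to two questions, which to our knowledge have not been answered.

\begin{question}\label{q1}
For $V\in\Kc$, is \eqref{schr} observable from every nonempty open set?
\end{question}
\begin{question}\label{q2}
For $V\in\Kc$, are the eigenfunctions of $H_V$ bounded in some $L^q$ with $q>2$? Are the weak limits of their densities at least absolutely continuous?
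\end{question}

We show that the answer to both is negative.

\subsection{Main results}
Rates will be measured by the function
\[
\Theta(t)=\exp\Big(\frac{\log t}{\log\log t}\Big),\qquad t\ge e^e.
\]
It is increasing, and it grows faster than every power of $\log t$. Eigenfunctions are normalized in $L^2$ unless stated otherwise.

\begin{theorem}[Scarring and loss of observability]\label{mainthm}
There are potentials $V\ge0$ in $\Kc$, of arbitrarily small norm and with $\int V\log^A(2+V)\,dx<\infty$ for every $A>0$, for which the following hold.
\begin{enumerate}
\item For every closed geodesic $\gamma$ there are real eigenfunctions $u_k$ of $H_V$ such that $|u_k|^2dx$ converges weakly to normalized arc length on $\gamma$. In particular $\|u_k\|_{L^q}\to\infty$ for every $q>2$.
\item If $\omega$ is a nonempty open set and some geodesic misses $\overline\omega$, then there are eigenfunctions $u_k$ with eigenvalues $E_k\to\infty$ such that
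\begin{equation}\label{rate}
\|u_k\|_{L^2(\omega)}\le\Theta(E_k)^{-1/200}.
\end{equation}
In particular \eqref{obs} fails for every $T>0$.
\end{enumerate}
\end{theorem}

By \eqref{rate}, observability cannot be restored by allowing a logarithmic loss in the frequency. The failure also passes to higher dimensions.

\begin{corollary}\label{cor}
For every $d\ge2$ there are a nonnegative Kato-class potential on $\T^d$ and a nonempty open set from which the Schr\"odinger equation is not observable in any time.
\end{corollary}

The potentials in Theorem \ref{mainthm} are typical. The next theorem uses admissible spaces $X$, their cones $X_+$, and a set $\Mc$ of invariant measures. These are described in Definitions \ref{defX} and \ref{defM}. The Kato class is itself an admissible space.

\begin{theorem}[Generic potentials]\label{genthm}
Let $X$ be an admissible space. There are dense $G_\delta$ subsets of $X$ and of $X_+$ all of whose elements $V$ have the following properties. Conclusions (1) and (2) of Theorem \ref{mainthm} hold, and every $\mu\in\Mc$ is the semiclassical measure of a sequence of real eigenfunctions of $H_V$ with simple eigenvalues.
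\end{theorem}

\begin{definition}[Admissible spaces]\label{defX}
A Banach space $X$ of real functions on $\T^2$ is \emph{admissible} if it embeds continuously in $\Kc$, contains the real smooth functions as a dense subspace, and satisfies
\begin{equation}\label{adm}
\|f\|_X\le C\rho^2\,\Theta(1/\rho)^{1/40}\|f\|_{L^\infty}
\end{equation}
for all small $\rho$ and all smooth $f$ supported in a disc of radius $\rho$. We write $X_+$ for the closure in $X$ of the nonnegative smooth functions.
\end{definition}

For $a\in C_c^\infty(T^*\T^2)$ let $\Op_h(a)u=\sum_{n\in\Z^2}a(x,hn)\hat u(n)e^{in\cdot x}$. A sequence of eigenfunctions $u_k$ with eigenvalues $E_k\to\infty$ has \emph{semiclassical measure} $\mu$ if
\[
\langle\Op_{h_k}(a)u_k,u_k\rangle\to\int a\,d\mu\quad\text{for all such }a,\qquad h_k=E_k^{-1/2}.
\]
When $\mu$ is a probability measure no mass escapes to $|\xi|=\infty$, and then $|u_k|^2dx$ converges weakly to the projection of $\mu$ to $\T^2$.

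\begin{definition}[Commensurable scars]\label{defM}
Let $\gamma$ be a closed geodesic with unit direction $\nu$. Denote by $\delta_\gamma$ the product of normalized arc length on $\gamma$ with $\frac12(\delta_\nu+\delta_{-\nu})$. We let $\Mc$ be the weak closure of the set of finite convex combinations $\sum c_i\delta_{\gamma_i}$ in which the lengths of the $\gamma_i$ have rational ratios.
\end{definition}

The set $\Mc$ contains every $\delta_\gamma$. It also contains $dx\otimes\sigma$ for every even probability measure $\sigma$ on the unit circle. Indeed, unit vectors with rational coordinates are dense, and the geodesics in those directions have lengths in $2\pi\Z$.

Our last theorem shows that the geometric hypothesis in Theorem \ref{mainthm}(2) is essentially the right one.

\begin{theorem}[Geometric control]\label{gccthm}
Let $V\in\Kc$, and let $\omega$ be an open set that meets every geodesic. Then there are $c,E_0>0$ such that $\|u\|_{L^2(\omega)}\ge c$ for every eigenfunction $u$ of $H_V$ with eigenvalue at least $E_0$.
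\end{theorem}

Thus, for a generic Kato potential, high-energy eigenfunctions are observed from $\omega$ if every geodesic meets $\omega$, and only if every geodesic meets $\overline\omega$.

\begin{remark}[Mechanism]
Heuristically, a tiny bump of mass $\alpha$ scatters with strength $\alpha/(1+\alpha G_0)$, where $G_0$ is the Green function at energy $E$ averaged over the bump. Typically $G_0$ is of logarithmic size, and the Kato condition says that $\alpha G_0$ is small. Suppose, however, that a Laplace eigenvalue of multiplicity $N$ lies at distance $K$ below $E$. It contributes $-N/K$ to $G_0$, so that bumps of mass about $K/N$ become strong scatterers. It contributes only $N/K^2$ to the squared $L^2$ norm of the Green function. When $K\approx\sqrt N$, many such bumps can therefore confine a wave while putting almost no mass in the resonant eigenspace.
\end{remark}

\begin{remark}[Scope]
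The multiplicities we use are a small power of $\Theta(E)$, and by the divisor bound no multiplicity on $\T^2$ exceeds a fixed power of $\Theta(E)$. For this reason our construction gives no counterexample in $L^p$ with $p>1$, and we do not decide Questions \ref{q1} and \ref{q2} for $V\in L^p$, $1<p<2$. The construction also uses the arithmetic of the square lattice, and we make no claim about irrational tori.
\end{remark}

\subsection{Literature review}
Observability from arbitrary open sets for $V=0$ goes back to Haraux \cite{Har89}, Jaffard \cite{Jaf90} and Komornik \cite{Kom92}. Smooth potentials on $\T^2$ were treated by Burq and Zworski \cite{BZ12}. Anantharaman and Maci\`a \cite{AM14} allowed bounded potentials that are continuous almost everywhere, in every dimension. The closest work to ours is \cite{BBZ13}, which reaches $V\in L^2(\T^2)$ through an $L^4_xL^2_t$ extension of Zygmund's inequality. For rough observation sets on tori see \cite{BZ19,BZh25}, and for singular potentials on hyperbolic surfaces see \cite{WZZ26}.

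Semiclassical measures of the flat Laplacian were studied by Jakobson \cite{Jak97}. His paper includes Bourgain's theorem that their projections to the torus are absolutely continuous in every dimension. On the round sphere, in contrast, every invariant measure occurs \cite{JZ99}. Theorem \ref{genthm} says that a generic Kato potential makes the torus resemble the sphere in this respect. Eigenfunction estimates for critically singular potentials were developed in \cite{BSS21,BHSS22}. Huang and Zhang \cite{HZ23} studied the effect of singular potentials on the pointwise Weyl law on tori.

Point scatterers on tori \cite{Seb90,RU12} are singular perturbations that lie outside the Kato class. Kurlberg and Rosenzweig \cite{KR17}, and Kurlberg, Lester and Rosenzweig \cite{KLR23}, found scars in momentum for such operators on the square torus. They also select energies by arithmetic methods so as to control the neighbouring sums of two squares. The scars constructed here are singular in position, and they are produced by a function in $\Kc$.

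Several ingredients of our proof are classical. Defining a potential as a quotient $-f/u$ is the usual way of building counterexamples to unique continuation; see \cite{KN00} for $L^1$ potentials. That many small scatterers can imitate a smooth coefficient is familiar from homogenization \cite{CM82}, and we choose them by Maurey's empirical method \cite{Pis81}. The divisor estimate in Section \ref{arithsec} follows van der Corput's argument in the form given by Landreau \cite{Lan89}. The passage to generic potentials is in the spirit of \cite{Uhl76,Sim95}.

\subsection{Paper outline}
Theorems \ref{mainthm} and \ref{genthm} rest on the following statement. It says that a perturbation that is small in $X$ can turn a product of a plane wave and an arbitrary transversal profile into an eigenfunction, up to a small error.

\begin{proposition}[Resonant perturbation]\label{keyprop}
Let $X$ be admissible and let $V_0$ be smooth and real. Let $v_1,\dots,v_I\in\Z^2\setminus\{0\}$ be pairwise non-parallel, with a common value $D=|v_i|^2$. Let $\psi_i$ be smooth real functions with $v_i\cdot\nabla\psi_i=0$ and $\sum\|\psi_i\|_{L^2}^2=1$. Then there are integers $\kappa_\ell\to\infty$ and smooth $W_\ell\ge0$, with $\|W_\ell\|_X\to0$, such that $H_{V_0+W_\ell}$ has a simple eigenvalue $E_\ell\in[D\kappa_\ell^2,D\kappa_\ell^2+1]$ with a real, not necessarily normalized, eigenfunction $u_\ell$ satisfying
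\begin{equation}\label{close}
\Big\|u_\ell-\sqrt2\sum_{i}\psi_i\cos(\kappa_\ell v_i\cdot x)\Big\|_{L^2}=o\big(\Theta(E_\ell)^{-1/200}\big).
\end{equation}
\end{proposition}

Section \ref{opsec} collects what we need about Kato potentials and proves Theorem \ref{gccthm}. In Section \ref{arithsec} we find a Laplace eigenvalue of large multiplicity at a prescribed distance below $D\kappa^2$, with no other large multiplicity nearby. In Section \ref{ressec} we place the scatterers and prove Proposition \ref{keyprop}. Section \ref{gensec} deduces Theorems \ref{mainthm} and \ref{genthm} and Corollary \ref{cor}.

\section{Schr\"odinger operators with Kato-class potentials}\label{opsec}
This section gives two examples of admissible spaces and two perturbation lemmas, and ends with the proof of Theorem \ref{gccthm}.

\subsection{Admissible spaces}
Let $V^*$ be the decreasing rearrangement of $|V|$ on $(0,1)$, and let $w(s)=\Theta(e^e/s)^{1/100}$. The weight $w$ is decreasing and integrable, so
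\[
\|V\|_\Lambda=\int_0^1V^*(s)w(s)\,ds
\]
is the norm of a Lorentz space $\Lambda$ of real functions; see \cite[Chapter 2]{BS88}. For every $A$ we have $w(s)\ge c_A\log^A(e/s)$, and $V^*(s)\le\|V\|_{L^1}/s$. Hence $\int|V|\log^A(2+|V|)\,dx<\infty$ for all $V\in\Lambda$.

\begin{lemma}\label{exlemma}
The spaces $\Kc$ and $\Lambda$ are admissible.
\end{lemma}
\begin{proof}
1. Mollification does not increase the supremum in \eqref{kato}, and the part of the Kato norm with $|x-y|\ge r$ is at most $C_r$ times the $L^1$ norm. So the mollifications of $V\in\Kc$ converge to $V$ in $\Kc$. If $f$ is supported in a disc of radius $\rho$, then $\|f\|_\Kc\le C\rho^2\log(1/\rho)\|f\|_{L^\infty}$, which gives \eqref{adm}.

2. Smooth functions are dense in $\Lambda$, by truncation, mollification and dominated convergence. The Hardy--Littlewood rearrangement inequality gives $\|V\|_\Kc\le C\|V\|_\Lambda$, so $\Lambda$ embeds in $\Kc$. A disc of radius $\rho$ has measure $s=\rho^2/4\pi$. Since $w(\theta s)\le\theta^{-1/100}w(s)$ for $0<\theta\le1$, we have $\int_0^sw\le2sw(s)$. Finally $w(s)=\Theta(1/\rho)^{1/50+o(1)}$ as $\rho\to0$, and \eqref{adm} follows.
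\end{proof}

\subsection{Simple eigenvalues}
The kernel of $(1-\Delta)^{-1}$ is at most $C(1+\log_+|x-y|^{-1})$ in absolute value. Schur's test, applied to $|V|^{1/2}(1-\Delta)^{-1}|V|^{1/2}$, therefore gives
\begin{equation}\label{form}
\int|V||v|^2dx\le C\|V\|_\Kc\|v\|_{H^1}^2.
\end{equation}
As bounded functions are dense in $\Kc$, each $V\in\Kc$ is form bounded with relative bound zero. We define $H_V$ through its quadratic form on $H^1$. It is self-adjoint, has compact resolvent and commutes with complex conjugation.

\begin{lemma}[Stability]\label{stable}
Let $V\in\Kc$, and let $E$ be a simple eigenvalue of $H_V$ with real eigenfunction $u$. For $V'$ close to $V$ in $\Kc$, the operator $H_{V'}$ has a simple eigenvalue $E'$ with a real eigenfunction $u'$, and $(E',u')\to(E,u)$ in $\Rb\times L^2$ as $V'\to V$.
\end{lemma}
\begin{proof}
For large $C$ the map $H_V+C:H^1\to H^{-1}$ is invertible. By \eqref{form} it depends continuously on the potential in operator norm. So the compact self-adjoint operator $(H_{V'}+C)^{-1}$ on $L^2$ is norm continuous at $V'=V$. A simple nonzero eigenvalue of such an operator, and its spectral projection, vary continuously.
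\end{proof}

The next lemma makes an eigenvalue simple while keeping track of a chosen eigenfunction.

\begin{lemma}[Removing multiplicity]\label{simple}
Let $V$ be smooth and real, and let $u$ be a real solution of $H_Vu=Eu$ that has no zero in an open disc $B$. Fix $0\le\phi\in C_c^\infty(B)$ with $\phi\not\equiv0$, and put
\[
U=u^{-2}\dv(u^2\nabla\phi),\qquad U_\e=\frac{\e U}{1+\e\phi},
\]
both extended by zero outside $B$. For all small $\e>0$, the number $E$ is a simple eigenvalue of $H_{V+U_\e}$, with eigenspace spanned by $(1+\e\phi)u$.
\end{lemma}
\begin{proof}
1. We have $(H_V-E)(\phi u)=-u\Delta\phi-2\nabla u\cdot\nabla\phi=-Uu$. Hence $(H_{V+U_\e}-E)\big((1+\e\phi)u\big)=0$.

2. Suppose that $E$ is multiple along a sequence $\e\to0$. Then there are real normalized $v_\e\perp u$ with $(H_V+U_\e-E)v_\e=0$. They are bounded in $H^2$, so a subsequence converges in $H^1$ to a normalized $v\perp u$ with $H_Vv=Ev$. Pairing the equation for $v_\e$ with $v$ gives $\int U_\e v_\e v=0$. Dividing by $\e$ and passing to the limit, we get $\int Uv^2=0$.

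On $B$ the quotient $q=v/u$ satisfies $\dv(u^2\nabla q)=u\Delta v-v\Delta u=0$. Therefore
\[
0=\int q^2\dv(u^2\nabla\phi)=\int\phi\,\dv\big(u^2\nabla(q^2)\big)=2\int\phi\,u^2|\nabla q|^2.
\]
So $v$ is a constant multiple of $u$ on an open set. By unique continuation for elliptic equations with smooth coefficients, this holds on all of $\T^2$. That contradicts $v\perp u$ and $v\ne0$.
\end{proof}

\subsection{Geometric control}
We use the following case of the theorem of Blair, Sire and Sogge \cite{BSS21}: for $V\in\Kc$, normalized eigenfunctions with eigenvalue $E=h^{-2}\ge1$ satisfy
\begin{equation}\label{sup}
\|u\|_{L^\infty}\le C_Vh^{-1/2}.
\end{equation}
This result is needed only for Theorem \ref{gccthm}.

\begin{proof}[Proof of Theorem \ref{gccthm}]
1. Suppose there are eigenfunctions $u$ with $h\to0$ and $\|u\|_{L^2(\omega)}\to0$. After passing to a subsequence, they have a semiclassical measure $\mu$ \cite[Chapter 5]{Zwo12}. For $b\in C_c^\infty(\Rb^2_\xi)$, the multiplier $\Op_h(b)$ is bounded on $L^\infty$ uniformly in $h$. By \eqref{sup} and the equation,
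\[
\|h\nabla u\|_{L^2}^2=1+O(h),\qquad
\big\langle\Op_h\big((|\xi|^2-1)b\big)u,u\big\rangle=O(h).
\]
So $\mu$ is a probability measure on $\{|\xi|=1\}$. It vanishes over $\omega$.

2. Let $a=e^{ik\cdot x}b(\xi)$ with $k\in\Z^2$, and let $\Ac=\Op_h(a)$. The equation gives
\[
\big\langle\Op_h\big((2k\cdot\xi+h|k|^2)a\big)u,u\big\rangle
=h\langle[-\Delta,\Ac]u,u\rangle
=h\langle Vu,\Ac^*u\rangle-h\langle\Ac u,Vu\rangle.
\]
Write $V=V_1+V_2$ with $V_1$ bounded. By \eqref{sup} the right side is $O(h\|V_1\|_{L^\infty}+\|V_2\|_{L^1})$. Since $\|V_2\|_{L^1}$ can be made arbitrarily small, $\int\xi\cdot\partial_xa\,d\mu=0$. Thus $\mu$ is invariant under the geodesic flow. The translates of $\{x\in\omega,\ |\xi|=1\}$ under the flow form an open cover of $\{|\xi|=1\}$ by $\mu$-null sets, which is a contradiction.
\end{proof}

\section{An isolated eigenvalue of large multiplicity}\label{arithsec}
Let $r(n)$ be the number of points of $\Z^2$ on the circle $|\xi|^2=n$, and let $\tau(n)$ be the number of divisors of $n$. Recall that $r(n)\le4\tau(n)$ and $\tau(n_1n_2)\le\tau(n_1)\tau(n_2)$. If $n\ge1$ is a sum of two squares and is divisible by $k$ distinct primes congruent to $1$ modulo $4$, then $r(n)\ge4\cdot2^k$.

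We first need a divisor estimate that is uniform in the coefficients of a polynomial. The \emph{content} $c(f)$ of $f\in\Z[y]$ is the greatest common divisor of its coefficients.

\begin{lemma}[Divisors of polynomial values]\label{divisor}
There is an absolute constant $C$ with the following property. Let $Y\ge2$ be an integer, and let $f\in\Z[y]$ have degree at most four and satisfy $1\le f(y)\le Y^9$ for $y=1,\dots,Y$. Then
\[
\frac1Y\sum_{y=1}^Y\tau(f(y))\le C\,\tau(c(f))\,(\log Y)^C.
\]
\end{lemma}
\begin{proof}
1. Dividing $f$ by its content, we may assume $c(f)=1$. An integer $n\le Y^9$ has at most $18$ prime factors exceeding $Y^{1/2}$, counted with multiplicity. Group the other prime factors greedily into products that are at most $Y$, in such a way that every product but the last exceeds $Y^{1/2}$. There are at most $19$ products, so
\begin{equation}\label{small}
\tau(n)\le2^{18}\sum_{d\mid n,\ d\le Y}\tau(d)^{19}.
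\end{equation}

2. Let $\varrho(d)$ be the number of roots of $f$ modulo $d$. It is a multiplicative function. We claim that
\begin{equation}\label{roots}
\varrho(p^k)\le4p^{k-\lceil k/4\rceil}
\end{equation}
for every prime $p$ and every $k\ge1$. Otherwise there are five integers $y_i$, pairwise incongruent modulo $p^{\lceil k/4\rceil}$, with $p^k\mid f(y_i)$. Each difference $y_i-y_j$ then has $p$-adic valuation less than $k/4$. In Lagrange's formula
\[
f(y)=\sum_if(y_i)\prod_{j\ne i}\frac{y-y_j}{y_i-y_j}
\]
every coefficient therefore has positive valuation, contrary to $c(f)=1$.

3. For $d\le Y$, at most $2Y\varrho(d)/d$ integers $y\in[1,Y]$ satisfy $d\mid f(y)$. By \eqref{small} and \eqref{roots}, the average in the lemma is at most
\[
2^{19}\sum_{d\le Y}\frac{\tau(d)^{19}\varrho(d)}d
\le2^{19}\prod_{p\le Y}\Big(1+4\sum_{k\ge1}\frac{(k+1)^{19}}{p^{\lceil k/4\rceil}}\Big)
\le2^{19}\prod_{p\le Y}\Big(1+\frac Cp\Big).
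\]
Mertens' theorem completes the proof.
\end{proof}

From now on $\ell$ is a large integer and $R=2^\ell$. The symbol $o(1)$ refers to $\ell\to\infty$. Both it and the constants $c,C$ may depend on the data fixed in Proposition \ref{keyprop}.

\begin{proposition}[A large multiplicity below $D\kappa^2$]\label{arith}
Let $D\ge1$ be a sum of two squares. For every large $\ell$ there are positive integers $\kappa$ and $K$ such that, with
\[
\lambda=\sqrt D\,\kappa,\qquad m=\lambda^2-K,\qquad N=r(m),
\]
we have
\begin{gather}
\lambda\ge R^{32},\qquad \log\lambda\le R^{o(1)},\qquad \Theta(\lambda^2+1)\le R^{93},\label{sizes}\\
R^4\le K\le CR^4,\qquad R^8\le N\le R^{8+o(1)},\label{heavy}\\
\sum_{|j|\le\lambda,\ j\ne-K}\frac{r(\lambda^2+j)}{1+|j|}\le R^{o(1)}.\label{light}
\end{gather}
\end{proposition}
\begin{proof}
1. We construct a family of candidates. Let $Q$ be the product of the first $8\ell$ primes congruent to $1$ modulo $4$. Then $\tau(Q)=R^8\le Q$, and the prime number theorem in progressions gives $\log Q=(8+o(1))\ell\log\ell$. Put $s=R^2$. Since $-1$ is a square modulo $Q$, there is an integer $t_0\in[Q^2,Q^2+Q)$ with $Q\mid t_0^2+s^2$. As $s$ is a power of two, $t_0$ is prime to $Q$. For $y=1,\dots,Q$ set
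\[
t=t_0+Qy,\qquad\kappa(y)=2t^2+2s^2+2s+1,\qquad K=D(2s+1)^2.
\]
Factoring a difference of two squares, we obtain
\begin{equation}\label{ident}
m(y):=D\kappa(y)^2-K=4D\,(t^2+s^2)\big(t^2+(s+1)^2\big).
\end{equation}
So $m(y)$ is a sum of two squares divisible by $Q$, and $r(m(y))\ge R^8$. The bounds for $K$ are clear.

We have $Q^2\le t\le3Q^2$, hence $2Q^4\le\kappa(y)\le19Q^4$. It follows that $\lambda\ge R^{32}$ and $\log\lambda=(32+o(1))\ell\log\ell$. Consequently
\[
\Theta(\lambda^2+1)=e^{(64+o(1))\ell}\le R^{93},
\]
because $64<93\log2$. Thus \eqref{sizes} holds for every $y$.

2. Let $J=19\sqrt D\,Q^4$, which is at least $\lambda$. For integers $|j|\le J$ consider the quartic polynomials
\[
f_j(y)=D\kappa(y)^2+j=m(y)+K+j.
\]
They take values in $[1,Q^9]$ for $y=1,\dots,Q$. Their leading coefficient is $4DQ^4$, so $c(f_j)$ divides $4DQ^4$. Every coefficient of
\[
t^2+s^2=(t_0^2+s^2)+2t_0Qy+Q^2y^2
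\]
is divisible by $Q$, and so is every coefficient of $m(y)$. A prime that divides both $Q$ and $c(f_j)$ must then divide $K+j$. Each such prime contributes a factor at most $5<2^3$ to the number of divisors of $Q^4$. Therefore
\begin{equation}\label{cont1}
\tau(c(f_j))\le C\,\tau(|K+j|)^3\qquad(j\ne-K).
\end{equation}

For $j=-K$ we use \eqref{ident}. The contents of $t^2+s^2$ and of $t^2+(s+1)^2$ both divide $\gcd(2t_0Q,Q^2)=Q$. The constant term of the second polynomial is congruent to $2s+1$ modulo $Q$, so its content divides $2s+1$. By Gauss's lemma $c(f_{-K})$ divides $4DQ(2s+1)$. The divisor bound $\tau(n)\le n^{o(1)}$ now gives
\begin{equation}\label{cont2}
\tau(c(f_{-K}))\le C\,\tau(Q)\,\tau(2s+1)\le R^{8+o(1)}.
\end{equation}

3. We next check that
\begin{equation}\label{jsum}
\sum_{|j|\le J,\ j\ne-K}\frac{\tau(|K+j|)^3}{1+|j|}\le R^{o(1)}.
\end{equation}
The terms with $|j|\le2K$ contribute $R^{o(1)}$, by the divisor bound. For the other terms $|K+j|$ lies between $|j|/2$ and $2|j|$. They contribute at most $C\sum_{n\le2J}\tau(n)^3/n\le C(\log J)^8=R^{o(1)}$.

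Apply Lemma \ref{divisor} with $Y=Q$, noting that $(\log Q)^C=R^{o(1)}$. By \eqref{cont1}, \eqref{cont2} and \eqref{jsum}, the averages over $y$ of
\[
\sum_{|j|\le J,\ j\ne-K}\frac{\tau(f_j(y))}{1+|j|}\qquad\text{and}\qquad\tau(m(y))
\]
are at most $R^{o(1)}$ and $R^{8+o(1)}$ respectively. By Markov's inequality there is a $y$ at which both quantities are at most three times their averages. Since $r\le4\tau$, the choice $\kappa=\kappa(y)$ gives \eqref{light} and the upper bound for $N$.
\end{proof}

\section{Resonant scatterers}\label{ressec}
In this section we prove Proposition \ref{keyprop}. Fix its data, and let $\kappa,K,\lambda,m,N$ be given by Proposition \ref{arith}.

Put $\rho=\lambda^{-2}$. Fix a nonnegative $\chi\in C_c^\infty(\{|x|<1\})$ with Lebesgue integral $4\pi^2$, and regard $\chi_\rho=\rho^{-2}\chi(\cdot/\rho)$ as a function on $\T^2$. Then $\int\chi_\rho\,dx=1$ and
\begin{equation}\label{chi}
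|\hat\chi_\rho(n)|\le\min\Big(1,\frac C{\rho|n|}\Big).
\end{equation}

\subsection{Choice of the energy}

\begin{lemma}\label{energy}
There is $E\in[\lambda^2+\frac14,\lambda^2+\frac34]$ such that each of
\[
\|(H_{V_0}-E)^{-1}\|_{L^2\to L^2},\qquad
\Sigma_1=\sum_{|n|^2\ne m}\frac{|\hat\chi_\rho(n)|}{\big||n|^2-E\big|},\qquad
\Sigma_2=\sum_{n\in\Z^2}\frac1{(|n|^2-E)^2}
\]
is at most $R^{o(1)}$.
\end{lemma}
\begin{proof}
1. By the min-max principle, the number of eigenvalues of $H_{V_0}$ in $[\lambda^2,\lambda^2+1]$ is at most the sum of $r(\lambda^2+j)$ over $|j|\le\|V_0\|_{L^\infty}+1$. For large $\ell$ this range excludes $j=-K$, so the sum is at most $R^{o(1)}$ by \eqref{light}. Hence some $E\in[\lambda^2+\frac14,\lambda^2+\frac34]$ is at distance at least $R^{-o(1)}$ from the spectrum of $H_{V_0}$.

2. If $|n|^2=\lambda^2+j$, then $\big||n|^2-E\big|\ge(1+|j|)/8$. By \eqref{light}, the terms with $|j|\le\lambda$ and $j\ne-K$ contribute at most $R^{o(1)}$ to each sum. The circle $|n|^2=m$ contributes at most $N/K^2\le R^{o(1)}$ to $\Sigma_2$.

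3. For $J\ge\lambda$, Gauss's estimate for the circle problem shows that at most $CJ$ lattice points have $J<|j|\le2J$. Such a dyadic block contributes $O(1/J)$ to $\Sigma_2$ and $O(1)$ to $\Sigma_1$. When $J\ge\rho^{-2}$ we have $|n|\ge\sqrt J$ on the block, and \eqref{chi} improves the last bound to $O(1/(\rho\sqrt J))$. The terms with $|j|>\lambda$ thus contribute $O(\log\lambda)\le R^{o(1)}$ in total.
\end{proof}

Fix this $E$ and let $G=(-\Delta-E)^{-1}$. Since $E$ is at distance at least $\frac14$ from the integers, $\|G\|_{L^2\to L^2}\le4$.

\subsection{Placing the scatterers}
Our target function and its defect are
\[
u_*=\sqrt2\sum_i\psi_i\cos(\kappa v_i\cdot x),\qquad g=(H_{V_0}-E)u_*.
\]
Using $v_i\cdot\nabla\psi_i=0$ and $|\kappa v_i|=\lambda$, we find
\[
g=-\sqrt2\sum_i(\Delta\psi_i)\cos(\kappa v_i\cdot x)+(V_0+\lambda^2-E)u_*.
\]
So $g$ is real, and there is $M\ge1$, independent of $\ell$, with
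\begin{equation}\label{gbound}
\|g\|_{L^\infty}\le M,\qquad\|\nabla g\|_{L^\infty}\le M\lambda.
\end{equation}
We replace $g$ by a sum of $R$ bumps of equal size. The resonant eigenspace enters through its reproducing kernel
\[
Z(x)=\sum_{|n|^2=m}e^{in\cdot x},\qquad
Z(0)=N,\quad\|Z\|_{L^2}^2=N,\quad\|\nabla Z\|_{L^\infty}\le\lambda N.
\]

\begin{lemma}[Sampling the defect]\label{sample}
There are points $x_1,\dots,x_R\in\T^2$ and signs $\sigma_1,\dots,\sigma_R$ such that
\[
f=\frac MR\sum_{j=1}^R\sigma_j\chi_\rho(\cdot-x_j)
\]
satisfies
\begin{equation}\label{fg}
\|G(f-g)\|_{L^2}\le R^{-1/2+o(1)},
\end{equation}
and such that
\begin{equation}\label{offdiag}
\sum_{i\ne j}|Z(x_i-x_j)|\le4R^{-2}N.
\end{equation}
The closed discs $B_j$ of radius $\rho$ about the points $x_j$ are disjoint.
\end{lemma}
\begin{proof}
1. Choose the pairs $(x_j,\sigma_j)$ independently. Let $x_j$ be uniformly distributed and, given $x_j$, let $\sigma_j=\pm1$ have mean $g(x_j)/M$. Then $\Eb f=\chi_\rho*g$, and each Fourier coefficient of $f$ has variance at most $M^2/R$. By Parseval's identity and Lemma \ref{energy},
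\[
\Eb\|G(f-\Eb f)\|_{L^2}^2\le M^2\Sigma_2/R\le R^{-1+o(1)}.
\]
Also $\|G(\Eb f-g)\|_{L^2}\le4M\lambda\rho=4M/\lambda$, by \eqref{gbound}. So \eqref{fg} holds with probability at least $\frac34$.

2. For $i\ne j$ the difference $x_i-x_j$ is uniformly distributed, so $\Eb|Z(x_i-x_j)|\le\sqrt N$. The sum in \eqref{offdiag} thus has expectation at most $R^2\sqrt N\le R^{-2}N$, by \eqref{heavy}. So \eqref{offdiag} holds with probability at least $\frac34$, and some outcome satisfies both estimates.

3. If $B_i$ met $B_j$ for some $i\ne j$, we would have $|Z(x_i-x_j)|\ge N(1-2\rho\lambda)\ge N/2$. This contradicts \eqref{offdiag}.
\end{proof}

Define the smooth real function
\[
u=(H_{V_0}-E)^{-1}f.
\]
The next lemma is the heart of the construction. It shows that $u$ is close to $u_*$ in $L^2$, although it is very large on the support of $f$, where its sign is opposite to that of $f$.

\begin{lemma}[Resonant response]\label{response}
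For large $\ell$ we have
\begin{equation}\label{uu}
\|u-u_*\|_{L^2}\le R^{-1/2+o(1)}
\end{equation}
and
\begin{equation}\label{peak}
-\sigma_iu(x)\ge\frac{MN}{2RK}\qquad\text{for }x\in B_i,\ i=1,\dots,R.
\end{equation}
\end{lemma}
\begin{proof}
1. The resolvent identity gives
\[
u-u_*=(H_{V_0}-E)^{-1}(f-g)=\big(1-(H_{V_0}-E)^{-1}V_0\big)G(f-g).
\]
So \eqref{uu} follows from Lemma \ref{energy} and \eqref{fg}. In particular $\|u\|_{L^2}\le C$.

2. Write $u=Gf-G(V_0u)$. By the Cauchy--Schwarz inequality,
\[
\|G(V_0u)\|_{L^\infty}\le\Sigma_2^{1/2}\|V_0u\|_{L^2}\le R^{o(1)}.
\]
Since $|\hat f(n)|\le M|\hat\chi_\rho(n)|$, the frequencies with $|n|^2\ne m$ contribute at most $M\Sigma_1\le R^{o(1)}$ to $\|Gf\|_{L^\infty}$. Hence
\begin{equation}\label{split}
\Big\|u+\frac{Z*f}{E-m}\Big\|_{L^\infty}\le R^{o(1)}.
\end{equation}

3. Let $x\in B_i$. For every $j$, the gradient bound for $Z$ gives
\[
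|(Z*\chi_\rho)(x-x_j)-Z(x_i-x_j)|\le2\rho\lambda N=2N/\lambda.
\]
Summing over $j$, and using \eqref{offdiag} together with $\lambda\ge R^{32}$, we obtain
\[
(Z*f)(x)=\frac{MN}R\big(\sigma_i+O(R^{-2})\big).
\]
Now $K\le E-m\le K+1$, and $N/(RK)\ge cR^3$ by \eqref{heavy}. So this term dominates the error in \eqref{split}, which proves \eqref{peak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
1. Define $W=-f/u$ on $\bigcup B_i$, and $W=0$ elsewhere. By \eqref{peak} the function $W$ is smooth and nonnegative, and
\[
(H_{V_0+W}-E)u=f+Wu=0.
\]
On $B_i$ we have
\[
W\le\frac{2K}N\chi_\rho(\cdot-x_i)\le CR^{-4}\rho^{-2}.
\]
Apply \eqref{adm} to each of the $R$ pieces of $W$. Since $1/\rho=\lambda^2$, the last bound in \eqref{sizes} gives
\[
\|W\|_X\le CR^{-3}\,\Theta(\lambda^2)^{1/40}\le CR^{-3+93/40}\longrightarrow0.
\]
Similarly $\Theta(E)^{-1/200}\ge R^{-93/200}$. As $93/200<1/2$, the estimate \eqref{uu} implies \eqref{close} for $u$.

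2. It remains to make $E$ simple. Choose an open disc $B\subset B_1$ on which $W$ has a positive lower bound. By \eqref{peak}, $u$ has no zero there. Apply Lemma \ref{simple} to the potential $V_0+W$. As $\e\to0$ with $\ell$ fixed, $U_\e\to0$ uniformly, and hence in $X$ by \eqref{adm}. So we can choose $\e$ so small that $E$ is simple for $H_{V_0+W+U_\e}$ and
\[
W+U_\e\ge0,\qquad\|U_\e\|_X\le R^{-1},\qquad\|\e\phi u\|_{L^2}\le R^{-1}.
\]
Take $\kappa_\ell=\kappa$, $E_\ell=E$, $W_\ell=W+U_\e$ and $u_\ell=(1+\e\phi)u$.
\end{proof}

\section{Generic potentials}\label{gensec}
We now combine Proposition \ref{keyprop} with Baire's theorem. First we identify the measures that the proposition produces. Expanding a symbol in its Fourier series in $x$ gives
\begin{equation}\label{opbound}
\|\Op_h(a)\|_{L^2\to L^2}\le\|a\|_*:=\sum_{k\in\Z^2}\sup_\xi|\hat a(k,\xi)|.
\end{equation}

\begin{lemma}\label{measures}
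The eigenfunctions in Proposition \ref{keyprop} satisfy $\|u_\ell\|_{L^2}\to1$ and
\[
\langle\Op_{h_\ell}(a)u_\ell,u_\ell\rangle\to\int a\,d\mu_*,\qquad h_\ell=E_\ell^{-1/2},
\]
for every $a\in C_c^\infty(T^*\T^2)$, where
\begin{equation}\label{mustar}
\mu_*=\sum_i\psi_i^2\,dx\otimes\tfrac12\big(\delta_{v_i/|v_i|}+\delta_{-v_i/|v_i|}\big).
\end{equation}
Every element of $\Mc$ is a weak limit of measures of this form.
\end{lemma}
\begin{proof}
1. By \eqref{close} and \eqref{opbound}, we may replace $u_\ell$ by $2^{-1/2}\sum_{i,\pm}\psi_ie^{\pm i\kappa_\ell v_i\cdot x}$. For a fixed smooth $\psi$ and $\zeta\in\Z^2$,
\[
\Op_h(a)(\psi e^{i\zeta\cdot x})=a(x,h\zeta)\psi e^{i\zeta\cdot x}+O_{L^2}(h).
\]
We have $h_\ell\kappa_\ell v_i\to v_i/|v_i|$. The vectors $\pm v_i$ are distinct, so the cross terms tend to zero by the Riemann--Lebesgue lemma. This proves both limits.

2. A closed geodesic has the form $\{x:v^\perp\cdot x=\theta \bmod 2\pi\}$, with $v\in\Z^2$ primitive, and its length is $2\pi|v|$. Consider a convex combination of distinct closed geodesics whose lengths have rational ratios. Their primitive directions have integer multiples $v_i$ of one common length. For each direction take $\psi_i=\eta_i(v^\perp\cdot x)$. Here $\eta_i$ is a sum of narrow smooth bumps with disjoint supports, centred at the corresponding values of $\theta$, and the squared $L^2$ norms of the bumps are the given weights. As the bumps shrink, $\mu_*$ converges to the given combination.
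\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Let $X'$ be either $X$ or $X_+$. It is a complete metric space, and its smooth elements are dense in it. It is stable under addition of nonnegative smooth functions.

1. Choose a sequence $a_1,a_2,\dots$ that is dense in $C_c^\infty(T^*\T^2)$ for the norm $\|\cdot\|_*$. For $\mu\in\Mc$ and an integer $k\ge16$, let $\mathcal U(\mu,k)$ be the set of $V\in X'$ for which $H_V$ has a simple eigenvalue $E>k$ whose real normalized eigenfunction $u$ satisfies
\[
\Big|\langle\Op_{E^{-1/2}}(a_i)u,u\rangle-\int a_i\,d\mu\Big|<\frac1k,\qquad i=1,\dots,k.
\]
This set is open by Lemma \ref{stable}. To see that it is dense, fix a smooth $V_0\in X'$. By Lemma \ref{measures}, choose $\mu_*$ of the form \eqref{mustar} whose integrals against $a_1,\dots,a_k$ are within $1/2k$ of those of $\mu$. Proposition \ref{keyprop} and Lemma \ref{measures} then show that $V_0+W_\ell\in\mathcal U(\mu,k)$ for large $\ell$, and $V_0+W_\ell\to V_0$.

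2. Consider the countably many strips $S=\{x:v^\perp\cdot x\in\mathcal I\}$, where $v\in\Z^2$ is primitive and $\mathcal I\subset\Rb/2\pi\Z$ is a nonempty open arc with rational endpoints. Let $\mathcal V(S,k)$ be the set of $V\in X'$ for which $H_V$ has a simple eigenvalue $E>k$ whose normalized eigenfunction satisfies
\[
\|u\|_{L^2(\T^2\setminus S)}<\Theta(E)^{-1/200}.
\]
This set is also open by Lemma \ref{stable}. It is dense by Proposition \ref{keyprop}, applied with $I=1$, $v_1=v$ and $\psi_1$ supported in $S$.

3. Let $\Mc_0$ be a countable weakly dense subset of $\Mc$. By Baire's theorem, the intersection of the sets $\mathcal U(\mu,k)$ and $\mathcal V(S,k)$, over all $\mu\in\Mc_0$, all $S$ and all $k\ge16$, is a dense $G_\delta$ subset of $X'$. Let $V$ belong to it.

Given $\mu\in\Mc$, take $\mu_k\in\Mc_0$ converging to $\mu$, and let $u_k$ be an eigenfunction provided by $V\in\mathcal U(\mu_k,k)$. Then $\langle\Op_{h_k}(a_i)u_k,u_k\rangle\to\int a_i\,d\mu$ for every $i$. By \eqref{opbound} the convergence extends to all test symbols, so $\mu$ is the semiclassical measure of $(u_k)$.

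The choice $\mu=\delta_\gamma$ gives the first assertion in Theorem \ref{mainthm}(1). If a subsequence of $(u_k)$ were bounded in $L^q$ with $q>2$, the weak limit of $|u_k|^2dx$ would be absolutely continuous. This gives the second assertion.

4. Finally, let $\omega$ be open and nonempty, and suppose that a geodesic misses $\overline\omega$. That geodesic is closed, because all other geodesics are dense. By compactness, $\omega$ is disjoint from one of the strips $S$. Since $V\in\mathcal V(S,k)$ for every $k$, we obtain \eqref{rate}. Taking $u_0=u_k$ in \eqref{obs} would give $1\le CT\|u_k\|_{L^2(\omega)}^2$, and the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{genthm} with $X=\Lambda$, which is admissible by Lemma \ref{exlemma}. The resulting potentials are dense in $\Lambda_+$, so they can be taken arbitrarily close to $0$ in $\Lambda$, and hence in $\Kc$. Every element of $\Lambda_+$ is nonnegative and lies in $L(\log L)^A$ for all $A$.
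\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $d=2$ is Theorem \ref{mainthm}. For $d\ge3$ the Kato class is defined by \eqref{kato} with the kernel $|x-y|^{2-d}$. For $0<\delta<1$,
\[
\int_{z\in\Rb^{d-2},\ |z|<1}(\delta^2+|z|^2)^{(2-d)/2}\,dz\le C\log(2/\delta).
\]
So a potential from Theorem \ref{mainthm}, regarded as a function of the first two variables, belongs to the Kato class of $\T^d$. Its eigenfunctions on $\T^2$ are also eigenfunctions on $\T^d$. If $\omega$ is a small disc in $\T^2$, then \eqref{rate} shows that observability fails from $\omega\times\T^{d-2}$ in every time.
\end{proof}

\end{document}
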